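\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\T}{\bo T}
\newcommand{\V}{\bo V}
\newcommand{\C}{\bo C}
\newcommand{\D}{\bo D}
\newcommand{\E}{\bo E}
\newcommand{\M}{\bo M}
\newcommand{\Lc}{\bo L}
\newcommand{\Alg}{\bo{Alg}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{From algebraic theories to finitely many identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

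\section{Introduction}
\label{INTRO}

Milnor \cite{milnor} and Kan \cite{kan} showed that a space is a loop space
exactly when it is weakly equivalent to a simplicial group. Thus three
operations and a few strict identities account for the whole infinite sequence
of higher homotopies of loop multiplication. For $n$-fold loop spaces with
$n\geq 2$ the obvious analogue fails, since a commutative group is a product of
Eilenberg--Mac Lane spaces. The recognition principles of Boardman and Vogt
\cite{bv}, May \cite{may} and Segal \cite{segal} use instead spaces of
operations or infinite diagrams.

Badzioch \cite{badziochII} proved that every description of Segal's type can be
converted into one by strict algebras over an algebraic theory. This theory is
simplicial, however, so the higher homotopies are still present in its spaces
of operations. In this paper we determine for which structures they can be
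replaced by finitely many ordinary identities.

\begin{definition}
An \emph{algebraic theory} is a simplicial category $\T$ with objects
$[0],[1],\dots$ in which $[n]$ is the $n$-th power of $[1]$. We write
$\T(n)=\Map([n],[1])$ and assume that these are Kan complexes. The theory is
\emph{pointed} if $\T(0)$ is contractible. We denote by $\Alg(\T)$ the
$\infty$-category of homotopy $\T$-algebras, that is, of product preserving
functors from $\T$ to spaces.
\end{definition}

By \cite{badziochI,bergner} one also obtains $\Alg(\T)$ from strict simplicial
algebras by inverting weak equivalences. A discrete theory is the same as a
variety in the sense of universal algebra. It is \emph{finitely presented} if it
is given by finitely many operations and finitely many identities.

\begin{definition}
An \emph{equational description} of $\T$ consists of a discrete theory $\V$, a
unary operation $e$ of $\V$ with $e\circ e=e$, and an equivalence, preserving
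underlying spaces, between $\Alg(\T)$ and the full subcategory of $\Alg(\V)$ of
the algebras on which $e$ is a weak equivalence.

The description is \emph{finite} if $\V$ is finitely presented. It is
\emph{tight} if $e$ is a weak equivalence on every algebra $R$ such that $e$ is
the identity on $\pi_0R$.
\end{definition}

For a tight description the condition on $e$ holds in every connected algebra.
So \emph{connected $\T$-algebras and connected simplicial algebras in the variety
$\V$ have the same homotopy theory}. One cannot ask for
$\Alg(\T)\simeq\Alg(\V)$ over spaces, because free $\V$-algebras on finite sets
are discrete.

We need two conditions on $\T$. A simplicial set is \emph{computable} if its
simplices form a decidable set of natural numbers on which dimension, faces and
degeneracies are computable.

\begin{definition}
A theory is \emph{recursive} if it is equivalent to a computable quasi-category
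in which the object $[n]$ and its projections can be computed from $n$.
\end{definition}

Next, suppose that we are given operations $f_1,\dots,f_p$ of $\T$. A formal term
in the $f_i$ and in $n$ variables defines a vertex of $\T(n)$. Suppose also that
for $1\leq j\leq q$ we are given a path $r_j$ in some $\T(k)$ from a term $s_j$
to a term $t_j$. If $t'$ is obtained from a term $t$ by replacing a subterm
$s_j(u_1,\dots,u_k)$ with $t_j(u_1,\dots,u_k)$, then $r_j$ induces a path from
$t$ to $t'$. A finite sequence of such steps and their inverses is a
\emph{rewriting path}.

\begin{definition}
\label{DEF FIN}
A theory $\T$ is \emph{$1$-finite} if finitely many $f_i$ and $r_j$ can be chosen
so that, for all $n$, every component of $\T(n)$ contains a term, and every path
between two terms $t,t'$ is homotopic to a rewriting path from $t$ to $t'$.
\end{definition}

This is a condition on the homotopy $2$-category of $\T$. It is invariant under
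equivalences, and the $f_i$ may be replaced by homotopic operations. For
example, in the theory of $\Gamma$-spaces $\T(n)$ is the nerve of the free
symmetric monoidal groupoid on $n$ objects, and one takes for the $r_j$ the
associativity, unit and symmetry isomorphisms. Nothing is required of the higher
homotopy groups of $\T$, and higher coherences may occur in unboundedly many
variables. Our main result is the following.

\begin{theorem}
\label{MAIN 1}
For an algebraic theory $\T$ the following are equivalent:
\begin{itemize}
\item[(a)] $\T$ has a finite equational description;
\item[(b)] $\T$ has a finite equational description which is tight;
\item[(c)] $\T$ is recursive and $1$-finite.
\end{itemize}
If $\T$ is pointed, then the variety in {\rm(b)} can be chosen pointed.
\end{theorem}

As an application we extend the theorem of Milnor and Kan to iterated loop
spaces.

\begin{corollary}
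\label{LOOPS}
For every $n\geq2$ there is a word $\phi$ in the group operations and finitely
many unary symbols $\omega_1,\dots,\omega_k$ with the following property.
Consider connected simplicial groups $G$ with pointed maps
$\omega_i\colon G\ra G$ which satisfy the identity $\phi=1$. Their homotopy
theory is equivalent to that of pointed $n$-connected spaces $X$, in such a way
that $G\simeq\Omega^nX$. Moreover, the free algebra of this variety on a pointed
connected simplicial set $K$ is weakly equivalent to $\Omega^n\Sigma^nK$.
\end{corollary}

The maps $\omega_i$ are not homomorphisms. The word $\phi$ which we obtain is
long, since it encodes an algorithm.

Our construction also answers the question, raised in \cite{badziochII}, of which
structures admit a description of Segal's type. Recall that a \emph{pointed
semi-theory} is an ordinary category $\C$ with objects $[0],[1],\dots$, where
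$[0]$ is a zero object, and with $n$ distinct chosen morphisms $[n]\ra[1]$ for
each $n>1$. A homotopy $\C$-algebra is a diagram $H$ such that $H[0]\simeq\ast$
and the chosen morphisms induce weak equivalences $H[n]\ra H[1]^n$. In an
\emph{unpointed} semi-theory the object $[0]$ is omitted.

\begin{theorem}
\label{MAIN 2}
Let $\T$ be a pointed theory (resp.\ a theory with $\T(0)=\emptyset$). There is a
pointed (resp.\ unpointed) semi-theory $\C$ whose homotopy algebras form an
$\infty$-category equivalent, over spaces, to $\Alg(\T)$. One can choose $\C$
with finite sets of morphisms, as in Segal's $\Gamma$, if and only if all the
spaces $\T(n)$ have the homotopy type of countable complexes.
\end{theorem}

\medskip
\noindent{\bf Relationship to the theorems of Kan--Thurston and Higman.\ }
The results of \cite{badziochI,badziochII} have been extended to several sorts
\cite{bergner}, to finite product sketches \cite{corrigan} and to certain limit
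theories \cite{rosicky}. These papers start from a given theory or sketch and
rigidify its algebras. Here it is the theory which is made discrete. In this
respect our results resemble the theorems of Kan and Thurston \cite{kt}, McDuff
\cite{mcduff} and Barwick and Kan \cite{bk}, which obtain spaces and
$\infty$-categories from discrete groups, monoids and categories. The effect of
identities on the homotopy groups of an algebra was studied by Taylor
\cite{taylor}.

The role of recursiveness is the same as in Higman's embedding theorem
\cite{higman} and in the work of Baumslag, Dyer and Miller \cite{bdm} on the
homology of finitely presented groups. We use Murskii's version of Higman's
theorem for semigroups \cite{murskii}. We also borrow two familiar devices: a
pairing function to reduce the number of variables \cite{jt}, and auxiliary
operations to shorten a list of axioms \cite{bt}.

The main new difficulty is that finitely many identities involve boundedly many
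variables, while the coherences of $\T$ do not. We adjoin to the underlying
object $F$ of the theory a contractible object $W$, which contains all powers of
$F$ and acts on $F$ by deformations. It turns out that all but finitely many of
the axioms can then be expressed as relations between unary operations on $W$.

\medskip
\noindent{\bf Organization of the paper.\ }
Section \ref{MOD CAT} introduces $F$ and $W$. Section \ref{TWO} shows that it is
enough to find a suitable theory with two sorts. In \S\ref{RESOLUTION} we prove
the implication (c)$\Rightarrow$(b) of theorem \ref{MAIN 1}, assuming two lemmas
which are proved in \S\ref{BASIS} and \S\ref{ELIM}. The implication
(b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is proved in
\S\ref{NECESSITY}. Sections \ref{SEMI} and \ref{LOOP SEC} contain the proofs of
theorem \ref{MAIN 2} and corollary \ref{LOOPS}.

\medskip
\noindent{\bf Notation.\ }

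(i) Spaces are simplicial sets, and connected spaces are nonempty. Localizations
of categories are taken in the sense of $\infty$-categories.

(ii) An equivalence of theories is an equivalence of $\infty$-categories which
preserves $[1]$. Since $\T^{op}$ is the category of free algebras on finite sets,
this is the same as an equivalence of the categories of algebras over spaces.

(iii) Computable objects and maps are given by programs. A construction is
\emph{effective} if an algorithm produces programs for its output from programs
for its input. The algorithm is only required to work when the input satisfies
the stated hypotheses. It does not have to check them.

\section{Model categories}
\label{MOD CAT}

Fix a theory $\T$ and a quasi-category $S$ equivalent to $\T^{op}$.

\medskip
\noindent{\bf Left fibrations.\ }
Simplicial sets over $S$ carry the covariant model structure
\cite[\S2.1.4, \S2.2]{htt}. It is simplicial, its cofibrations are the
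monomorphisms, and its fibrant objects are the left fibrations. It presents the
$\infty$-category of presheaves on $\T$, and the presheaf represented by $[1]$
corresponds to $S_{[1]/}\ra S$.

If $\T$ is not pointed, let $\M$ be this model category and put $O=\emptyset$. If
$\T$ is pointed, put $O=S$ and let $\M$ be the category of objects under $O$. In
this case $S_{[1]/}\ra S$ has a section, since $\{[0]\}\subset S$ is left anodyne
and $\T(0)\neq\emptyset$. We fix one.

In both cases products in $\M$ are fiber products over $S$. We write $Y\otimes K$,
$Y^K$ and $\Map(Y,Z)$ for the simplicial structure of $\M$. A \emph{cell} of
$Y\in\M$ is a nondegenerate simplex which does not lie in $O$.

\medskip
\noindent{\bf The object $W$.\ }
Let $Q$ be an infinite $\mathbb F_2$-vector space whose cardinality is at least
that of $S$. Let $W_0$ be the simplicial set whose $k$-simplices are the
functions from the set of all simplices of $\Delta^k$ to $Q$ which vanish on
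degenerate simplices. Put $W=S\times W_0$, pointed by the zero section if
$\T$ is pointed.

Any function $Q^k\ra Q$ which preserves $0$ acts pointwise on $W$. Thus $W$ is an
abelian group, and there is an additive isomorphism
$$\pr{-,-}\colon W\times W\lra W.$$
The maximum for a total order on $Q$ with least element $0$ makes $W$ a
semilattice.

\begin{lemma}
\label{W}
Let $Y\in\M$ have at most $|Q|$ simplices, and let $B\subset Y$ be a subobject.
\begin{itemize}
\item[1)] Maps $Y\ra W$ correspond to functions from the set of cells of $Y$ to
$Q$. In particular every map $B\ra W$ extends by zero to $Y$. The map $W\ra S$ is
a trivial fibration.
\item[2)] $B$ is the preimage of the zero section under some map $Y\ra W$.
\item[3)] There is a monomorphism $Y\ra W$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend a function $\varphi$ on cells by zero to all simplices. The corresponding
map to $W_0$ sends $y$ to the function $\sigma\mapsto\varphi(\sigma^*y)$, and
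$\varphi$ is recovered by taking $\sigma=\id$. The same description applies to
maps from any simplicial set to $W_0$, so $W_0$ is a contractible Kan complex.
This proves 1). For 2) take a function which vanishes exactly on the cells of $B$.

For 3) take $\varphi$ injective with nonzero values. Exactly the simplices of $O$
go to the zero section, and on $O$ the map is injective. Any other simplex is
uniquely of the form $s^*z$, where $z$ is a cell and $s$ is a degeneracy
operator. The faces $\sigma$ of largest dimension with
$\varphi(\sigma^*s^*z)\neq0$ are the sections of $s$, and the value on them is
$\varphi(z)$. Since $s$ is determined by its sections, the image of $s^*z$
determines $s$ and $z$.
\end{proof}

\medskip
\noindent{\bf Standard objects.\ }
Put $F=W\times S_{[1]/}$. The factor $W$ only keeps $F$ from being too small. We
call the products $W^a\times F^b$ \emph{standard objects}. By the Yoneda lemma
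they span a simplicial category equivalent to $\T$, with $W^a\times F^b$
corresponding to $[b]$. In the pointed case we use here that the space of
sections of a standard object is contractible, so that pointed and unpointed
mapping spaces agree.

A standard object $Y=W^a\times F^b$ has a \emph{core}, by which we mean a
subobject $A$ with finitely many cells such that $A\subset Y$ is a weak
equivalence. Indeed, the projections of $[b]$, with any choice of
$W$-coordinates, define an initial vertex $y$ of the quasi-category $Y$. In the
unpointed case take $A=\{y\}$. In the pointed case take $A=O$ if $b=0$. If $b>0$,
choose $y\notin O$, and let $A$ be the union of $O$ and an edge from $y$ to the
vertex $[0]$ of $O$. Then $\{y\}\subset A$ and $\{y\}\subset Y$ are both left
anodyne.

We fix these cores. For fibrant $Z$ the restriction $\Map(Y,Z)\ra\Map(A,Z)$ is a
trivial fibration.

\medskip
\noindent{\bf Effective lifting.\ }
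If $\T$ is recursive we take $S$ computable, and $Q=\mathbb N$ with bitwise
addition. Then the standard objects, their cores and the complexes $\Map(A,F)$,
$\Map(A,W)$ are computable, uniformly in $a$ and $b$. Products, pushouts along
decidable inclusions, and tensors and cotensors with finite simplicial sets
preserve computability. Lemma \ref{W} is effective when $B$ is decidable, and the
proof of 3) gives an embedding with decidable image.

\begin{lemma}
\label{LIFT}
The following problems can be solved effectively when all the data are
computable and $B\subset C$ is decidable.
\begin{itemize}
\item[1)] Find a lift in a square from $B\subset C$ to a trivial fibration.
\item[2)] Extend a map $B\ra Z$ over $C$, where $Z$ is fibrant and $B\subset C$
is a weak equivalence.
\item[3)] Find a lift in a square from an inclusion $K\subset L$ of finite
simplicial sets to $\Map(Y,F)\ra\Map(A,F)$, where $Y$ is standard with core $A$.
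\end{itemize}
\end{lemma}

\begin{proof}
In 1) define the lift on nondegenerate simplices by recursion on dimension,
taking the first simplex with the required boundary and image.

For 2) we work in simplicial sets over $S$. The small object argument for left
horns is effective, since a lifting problem for a horn is a finite object which
can be recognized. Use it to construct a fibrant replacement $C\ra C'$. Use it
again to factor $B\ra C'$ as a sequence of horn attachments $B\ra B'$ followed by
a left fibration $B'\ra C'$. The latter is a weak equivalence of left fibrations
over $S$, and hence a trivial fibration. By 1) we obtain a map $C\ra B'$ under
$B$. Finally $B\ra Z$ extends over $B'$ by taking the first filler of each horn.

For 3) apply 2) to $Y\otimes K\cup A\otimes L\subset Y\otimes L$.
\end{proof}

By 2) the section fixed above can be chosen computable. By 3) every vertex of
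$\Map(Y,F)$ is homotopic to a computable one, and every path between computable
vertices is homotopic to a computable edge.

\section{Two-sorted theories}
\label{TWO}

Suppose that a category has finite products and that a class of its morphisms is
closed under products with objects. Then the localization at this class has
finite products, and the localization functor preserves them
\cite[\S7.1]{cisinski}. So algebras over the localization are the algebras which
invert the class.

By a \emph{two-sorted theory} we mean a discrete theory $\D$ with sorts called
$W$ and $F$. Its objects are the formal products $W^a\times F^b$. It is
\emph{pointed} if it has exactly one constant of each sort. Let $\Lc\D$ be the
localization of $\D$ at all projections $W\times Z\ra Z$, with $F$ as its
distinguished object. Algebras over $\Lc\D$ are the homotopy $\D$-algebras $R$
with $R(W)\simeq\ast$.

\begin{proposition}
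\label{ONE SORT}
Let $\D$ be a two-sorted theory with a constant $0$ and a semilattice operation
of sort $W$, and suppose that $\Lc\D\simeq\T$. Let $\V\subset\D$ be the full
subcategory on the powers of $W\times F$, and let $e(w,x)=(0,x)$. Then $(\V,e)$
is a tight description of $\T$. If $\D$ is pointed or finitely presented, then so
is $\V$.
\end{proposition}

\begin{proof}
We use the usual passage from two sorts to one \cite{barr}. The operation
$d((w,x),(w',x'))=(w,x')$ splits every nonempty $\V$-algebra as a product. It
follows that $R\mapsto R(W)\times R(F)$ is an equivalence from strict
$\D$-algebras with $R(F)\neq\emptyset$ to nonempty strict $\V$-algebras. On
simplicial algebras it preserves and reflects weak equivalences. By
\cite{bergner} it therefore identifies the corresponding full subcategories of
$\Alg(\D)$ and $\Alg(\V)$. The map $e$ is a weak equivalence exactly when $R(W)$
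is contractible, and then $R(W)\times R(F)\simeq R(F)$.

This gives the required equivalence on nonempty algebras. An empty $\T$-algebra,
and likewise an empty $\V$-algebra, exists exactly when $\D$ has no constant of
sort $F$. It is then initial and receives no maps from nonempty algebras. So
$(\V,e)$ is a description of $\T$.

If $e$ is the identity on $\pi_0$ of a nonempty algebra, then $R(W)$ is a
connected semilattice. Such a space is contractible (cf.\ \cite{taylor}). Indeed,
the operation induces a homomorphism $\mu\colon\pi_k\times\pi_k\ra\pi_k$. Put
$h(g)=\mu(g,1)=\mu(1,g)$. Idempotence gives $h(g)^2=g$ and associativity gives
$h\circ h=h$. Hence $h(g)^2=h(g)$, and $g=1$. So the description is tight.

Finally, we translate a finite presentation of $\D$. Regard a generator $g$ as an
operation on $W\times F$ which reads the appropriate coordinate of each argument.
Its value is $(0,g)$ if $g$ has sort $F$. If $g$ has sort $W$ its value is
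$(g,x_0)$, where $x_0$ is the $F$-coordinate of an additional argument. Add the
operation $d$, and one constant if $\D$ has a constant of sort $F$. Finitely many
identities say that $d$ is a rectangular band operation, that the generators have
the form just described, and that the relations of $\D$ hold. They present $\V$.
The assertion about pointed theories is clear.
\end{proof}

\section{Resolution of a theory}
\label{RESOLUTION}

Let $\E$ be the two-sorted theory formed by the standard objects and the
\emph{sets} of maps between them. We will show that $\Lc\E\simeq\T$, in a way
which also applies to much smaller theories. As in \cite{dk}, we compute mapping
spaces by means of resolutions.

Fix $b\geq0$, and let $A$ be the core of $Y=F^b$. We construct a
semi-cosimplicial object $Y^\bullet$ over $Y$, with $Y^k=W\times Y$ for all $k$,
and a map $A\otimes\Delta^\bullet\ra Y^\bullet$ over $Y$. Suppose that this is
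done in degrees less than $k$. Let $\partial Y^k$ be the latching object and put
$$B^k=\partial Y^k\sqcup_{A\otimes\partial\Delta^k}A\otimes\Delta^k .$$
An embedding $B^k\ra W$ and the given map $B^k\ra Y$ define a monomorphism
$B^k\ra Y^k$. This completes the inductive step.

The map $A\otimes\Delta^\bullet\ra Y^\bullet$ is a Reedy cofibration and a weak
equivalence in each degree. Hence each $B^k\ra Y^k$ is a trivial cofibration
\cite[5.1.3]{hovey}. If $\T$ is recursive the construction is effective in $b$
and $k$, because $B^k$ is formed by finitely many pushouts along decidable
inclusions.

\begin{definition}
\label{SAT}
Let $\D\ra\E$ be a map of two-sorted theories. We say that $\D$ is
\emph{saturated} if for every $b$ the object $Y^\bullet$ is lifted to a
semi-cosimplicial object over $F^b$ in $\D$, and for $Z=W$ and $Z=F$ the
restriction map of semi-simplicial sets
\begin{equation}
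\label{RES}
\D(Y^\bullet,Z)\lra\Map(A,Z)
\end{equation}
has the right lifting property for all inclusions
$\partial\Delta^k\subset\Delta^k$.
\end{definition}

A lifting problem for (\ref{RES}) determines a map $B^k\ra Z$. For $\D=\E$ a
solution is an extension of this map to $Y^k$. Thus $\E$ is saturated.

\begin{proposition}
\label{SAT LOC}
If $\D$ is saturated then $\Lc\D\simeq\T$.
\end{proposition}

\begin{proof}
The functor from $\D$ to the simplicial category of standard objects factors
through $\Lc\D$. Every object of $\Lc\D$ is equivalent to some $Y=F^b$. So it is
enough to show that $\Lc\D(Y,Z)\ra\Map(Y,Z)$ is a weak equivalence. Consider the
maps
$$G(Z):=\hocolim_k\D(Y^k,Z)\lra\hocolim_k\Lc\D(Y^k,Z)\lra\hocolim_k\Map(Y^k,Z).$$
The indexing category is weakly contractible and the maps $Y^k\ra Y$ are inverted
in $\Lc\D$. So the second arrow is the map in question.

The lifting property of (\ref{RES}) passes to products, and so holds for all $Z$.
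It implies that the source of (\ref{RES}) satisfies the Kan condition, and that
(\ref{RES}) is a weak equivalence on realizations (see \cite{rs}). The
restriction $\Map(Y^k,Z)\ra\Map(A,Z)^{\Delta^k}$ is a weak equivalence as well.
For any Kan complex $K$ the inclusion of vertices induces a weak equivalence
$\hocolim_kK_k\ra\hocolim_kK^{\Delta^k}$. It follows that the composite of the
two arrows is a weak equivalence.

In particular $G$ inverts the projections $W\times Z\ra Z$. The first arrow is
the unit of left Kan extension along $\D\ra\Lc\D$, evaluated at $G$. It is
therefore a weak equivalence, and hence so is the second.
\end{proof}

\begin{corollary}
\label{ALL}
Every theory $\T$ has a tight description $(\V,e)$ with $\V\subset\E$, which is
pointed if $\T$ is. If the spaces $\T(n)$ have countable homotopy type, then $\V$
can be chosen countable.
\end{corollary}

\begin{proof}
Apply (\ref{SAT LOC}) and (\ref{ONE SORT}) to $\E$. In the countable case take
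$S$ and $Q$ countable. Start with the subtheory generated by the cofaces, the
constant $0$ and the semilattice operation. It has countably many lifting
problems. Adjoin a solution of each, and repeat this countably many times. The
union is a countable saturated subtheory.
\end{proof}

Now let $\T$ be recursive and $1$-finite. A \emph{scalar} is a program for a map
$W\ra W$, regarded as a unary operation symbol. A \emph{scalar identity} is an
identity between two composites of scalars. An identity is \emph{true} if it
holds in $\E$.

\begin{lemma}
\label{BASIS LEMMA}
There are finitely many computable operations of $\E$, and finitely many true
identities between terms in these operations and scalars, with the following
properties. We call these operations and identities \emph{basic}.
\begin{itemize}
\item[1)] For every computable operation of $\E$ one can effectively find a term
which represents it.
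\item[2)] For every true identity between terms one can effectively find
finitely many true scalar identities which, together with the basic identities,
imply it.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{ELIM LEMMA}
Let $\D$ be a two-sorted theory with a constant $0$ of sort $W$, in which the
identity $w=w'$ of sort $W$ fails. Suppose that $\D$ is presented by finitely many
operations and identities, together with unary operations $m_0,m_1,\dots$ on $W$
and a recursively enumerable set of identities between composites of the $m_k$.
Then there is a map $\D\ra\D''$ to a finitely presented theory which induces an
equivalence $\Lc\D\simeq\Lc\D''$. If $\D$ is pointed, then so is $\D''$.
\end{lemma}

We postpone the proofs to \S\ref{BASIS} and \S\ref{ELIM}.

\begin{proof}[Proof of theorem \ref{MAIN 1}, {\rm(c)$\Rightarrow$(b)}]
We enumerate a presentation of a saturated theory $\D$. Start with the basic
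operations and identities and the scalars which occur in them. At each step we
use lemma \ref{BASIS LEMMA} to add finitely many scalars and true scalar
identities. We arrange the steps so that each of the following tasks is
eventually carried out.
\begin{itemize}
\item[1)] Represent by terms the semilattice operation and the $W$-coordinates of
the cofaces of all the objects $Y^\bullet$. Make the semilattice laws and the
cosimplicial identities derivable.
\item[2)] In the pointed case, make any two closed terms of the same sort equal.
Such an identity is true because $\E$ is pointed.
\item[3)] Solve every lifting problem for (\ref{RES}).
\end{itemize}
In 3) a problem is given by terms for the faces, derivations of the identities
which say that these faces match, and a $k$-simplex of $\Map(A,Z)$ with the
corresponding boundary. These are finite data. They can be checked, since $A$ has
finitely many cells. They define a computable map $B^k\ra Z$, which we extend to
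$Y^k$ by (\ref{LIFT}). We represent the extension by a term, and make derivable
the true identities which prescribe its faces.

Only true identities have been imposed, so the resulting theory $\D$ maps to
$\E$. It is saturated, since each of its lifting problems appears at a finite
stage. In the pointed case saturation for $b=0$ provides a constant of sort $F$,
so $\D$ is pointed. By (\ref{SAT LOC}) and (\ref{ELIM LEMMA}) there is a finitely
presented $\D''$ with $\Lc\D''\simeq\T$. It inherits the semilattice operation,
and proposition \ref{ONE SORT} completes the proof.
\end{proof}

Notice that any finite set of computable operations, and of true identities
between them, can be added to task 1).

\section{Proof of lemma \ref{BASIS LEMMA}}
\label{BASIS}

The spaces $\Map(F^n,F)$ form a theory equivalent to $\T$. Choose in it
computable operations $f_i$ and edges $r_j$ as in definition \ref{DEF FIN}. Terms
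built from the $f_i$ and variables of sort $F$ will be called \emph{pure}. For
$Y=W^a\times F^b$ the map $\Map(F^b,F)\ra\Map(Y,F)$ is a weak equivalence. So the
conditions of (\ref{DEF FIN}) hold for pure terms in $\Map(Y,F)$.

Choose computable embeddings $\iota\colon F\ra W$ and
$\kappa\colon F^{\Delta^1}\ra W$ as in (\ref{W}). Evaluation at the initial
vertex, $ev_0\colon F^{\Delta^1}\ra F$, is a trivial fibration. By (\ref{LIFT})
the embedding $(\kappa,ev_0)$ has a computable retraction
$$\rho\colon W\times F\lra F^{\Delta^1}$$
over $F$. Define $w\cdot x=ev_1\rho(w,x)$. For maps $u\colon Y\ra W$ and
$g\colon Y\ra F$ we obtain an edge $\rho(u,g)$ of $\Map(Y,F)$ from $g$ to
$u\cdot g$. Every edge $\theta$ starting at $g$ has this form, with
$u=\kappa\theta$.

The basic operations are $0$, $\pr{-,-}$, $\iota$, $w\cdot x$ and the $f_i$. The
basic identities are (B1)--(B5) below. We call an identity \emph{derivable} if it
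follows from these and finitely many true scalar identities. Each argument below
constructs the scalar identities which it uses, so that it is effective.

\medskip
\noindent{\bf Operations.\ }
A computable map $W^a\times F^b\ra W$ extends by zero along the embedding
$\pr{w_1,\dots,w_a,\iota x_1,\dots,\iota x_b}$. Here the brackets denote iterated
pairing, and the empty bracket is $0$. The extension is a scalar, so the map is
represented by a term. If $b=0$ this term involves only scalars, pairing and $0$.
We call such terms \emph{plain}.

Let $g\colon Y\ra F$ be computable. Search for a pure term $t$ and an edge of
$\Map(A,F)$ from $t|_A$ to $g|_A$. By (\ref{LIFT}) this edge lifts to a computable
edge $\theta$ from $t$ to $g$. Then $g=(\kappa\theta)\cdot t$. This proves part 1)
of the lemma. From now on a computable map to $W$ which appears in a formula
stands for a term representing it.

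\medskip
\noindent{\bf Identities of sort $W$.\ }
Let $\pi_1,\pi_2$ be the components of the inverse of the pairing, and let
$\zeta$ be the zero scalar. Let $\chi$ be a scalar whose zero locus is $\iota F$.
Extension by zero gives plain terms $\bar f_i$ and $h$ for which the following
identities are true:
\begin{gather*}
\pi_1\pr{w,w'}=w,\quad \pi_2\pr{w,w'}=w',\quad\pr{\pi_1w,\pi_2w}=w,\quad
\zeta w=0,\tag{B1}\\
\iota f_i(x_1,\dots,x_k)=\bar f_i(\iota x_1,\dots,\iota x_k),\qquad
\iota(w\cdot x)=h(w,\iota x),\tag{B2}\\
\chi\iota x=0.\tag{B3}
\end{gather*}

\begin{lemma}
\label{L1}
Every true identity between terms of sort $W$ is derivable.
\end{lemma}

\begin{proof}
First consider plain terms. By (B1) an identity between them is equivalent to one
in a single variable $w$. Each side is derivably equal to $mw$ for a single scalar
$m$. This follows by induction: $0$ is $\zeta w$, a composite of scalars is equal
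to a scalar, and $\pr{mw,m'w}=m''w$ follows from $\pi_1m''=m$ and $\pi_2m''=m'$.
What remains is a true scalar identity.

By (B2) a general identity reduces to the form
$u(\vec w,\iota\vec x)=u'(\vec w,\iota\vec x)$ with $u$ and $u'$ plain. In
$W^a\times W^b\times W^b$ consider the two subobjects formed by the triples
$(\vec w,\vec v,\chi\vec v)$ and by the triples $(\vec w,\vec v,0)$. Their
intersection is $W^a\times(\iota F)^b\times0$, and there $u(\vec w,\vec v)$ and
$u'(\vec w,\vec v)$ agree. Extension by zero from their union gives a plain term
$\mu$ with
$$\mu(\vec w,\vec v,\chi\vec v)=u(\vec w,\vec v),\qquad
\mu(\vec w,\vec v,0)=u'(\vec w,\vec v).$$
These identities are plain, hence derivable. Now substitute
$\vec v=\iota\vec x$ and use (B3).
\end{proof}

\medskip
\noindent{\bf Identities of sort $F$.\ }
Let $g,g'$ be terms of sort $F$ on a standard object $Y$. We say that a homotopy
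class of paths from $g$ to $g'$ is \emph{certified} if it contains an edge
$\rho(u,g)$, where $u$ is a term such that $g'=u\cdot g$ is derivable. This
property is preserved by substitution of terms for variables. Consider the
following finitely many paths:
\begin{itemize}
\item[--] the constant path from $x$ to $x$;
\item[--] the inverse of $\rho(w,x)$, from $w\cdot x$ to $x$;
\item[--] $\rho(w,x)$ followed by $\rho(w',w\cdot x)$, from $x$ to
$w'\cdot(w\cdot x)$;
\item[--] $f_i(\rho(w_1,x_1),\dots,\rho(w_k,x_k))$, from $f_i(x_1,\dots,x_k)$ to
$f_i(w_1\cdot x_1,\dots,w_k\cdot x_k)$;
\item[--] $r_j$, from $s_j$ to $t_j$.
\end{itemize}
Represent each of them by a computable edge $\theta$. If $g,g'$ are the indicated
end terms, take as a basic identity
\begin{equation*}
g'=(\kappa\theta)\cdot g.\tag{B4}
\end{equation*}
Then all the paths in the list are certified.

\begin{lemma}
\label{L2}
Every homotopy class of paths between two terms of sort $F$ is certified.
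\end{lemma}

\begin{proof}
By substitution in the first four items of the list, certified paths include the
constant ones and are closed under inversion, concatenation and the operations
$f_i$. With the fifth item this shows that all rewriting paths are certified.

The edge $\rho(u,g)$ from $g$ to the term $u\cdot g$ is certified by definition.
By induction on terms, every term is therefore joined to a pure term by a
certified path. It remains to consider paths between pure terms. These are
homotopic to rewriting paths, since $\T$ is $1$-finite.
\end{proof}

The last identities say that null-homotopic loops act trivially. Let
$K=\Delta^2/\Lambda^2_0$. This is a contractible simplicial set with one vertex
and one nondegenerate edge. Restriction to the edge gives
$\partial\colon F^K\ra F^{\Delta^1}$, and restriction to the vertex gives a
trivial fibration $F^K\ra F$. As before, choose a computable embedding
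$\kappa'\colon F^K\ra W$ and a corresponding retraction
$\rho'\colon W\times F\ra F^K$ over $F$. The following identities are true:
\begin{equation*}
w\cdot x=(\kappa\rho(w,x))\cdot x,\qquad
(\kappa\partial\rho'(w,x))\cdot x=x.\tag{B5}
\end{equation*}

\begin{proof}[Proof of part {\rm2)} of lemma \ref{BASIS LEMMA}]
By (\ref{L1}) we need only consider a true identity $g=g'$ of sort $F$. Join $g$
and $g'$ to pure terms by certified paths, and enumerate the rewriting paths
between these pure terms. Each one yields a term $u$ and a derivation of
$g'=u\cdot g$. Since $g$ and $g'$ are the same map, $\rho(u,g)$ is a loop. By the
proof of (\ref{L2}) one of these loops is null-homotopic.

We find such a loop by a simultaneous search for $u$ and for a map
$K\ra\Map(A,F)$ which bounds the restriction of $\rho(u,g)$ to $A$. By
(\ref{LIFT}) this null-homotopy lifts to a computable map $\delta\colon Y\ra F^K$
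with $\partial\delta=\rho(u,g)$. Put $u'=\kappa'\delta$, so that
$\rho'(u',g)=\delta$. The identity $\kappa\rho(u,g)=\kappa\partial\rho'(u',g)$ is
true and has sort $W$, so it is derivable. Using (B5) we derive
$$g'=u\cdot g=(\kappa\rho(u,g))\cdot g=(\kappa\partial\rho'(u',g))\cdot g=g,$$
as required.
\end{proof}

\section{Elimination of scalars}
\label{ELIM}

To prove lemma \ref{ELIM LEMMA} we add new operations on $W$. The following
criterion ensures that this does not change the homotopy theory.

\begin{lemma}
\label{FREE EXT}
Let $\D\ra\D'$ be a map of two-sorted theories. Suppose that for every two-sorted
set $G$ the free $\D'$-algebra on $G$ is, as a $\D$-algebra, free on $G$ and some
further elements of sort $W$. Then $\Lc\D\ra\Lc\D'$ is an equivalence.
\end{lemma}

\begin{proof}
Start with the free $\D'$-algebra on elements $x_1,\dots,x_b$ of sort $F$. By the
small object argument, attach cells of sort $W$ to obtain a simplicial algebra $R$
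with $R(W)$ contractible. Each $R_k$ is free on the $x_i$ and some elements of
sort $W$. So the map of functors $\D'(F^b,-)\ra R_k$ is a filtered colimit of the
maps $\D'(F^b,-)\ra\D'(W^a\times F^b,-)$ induced by projections. Hence
$\D'(F^b,-)\ra R$ becomes an equivalence after left Kan extension to $\Lc\D'$.
Since $R$ inverts the projections, we obtain $R\simeq\Lc\D'(F^b,-)$.

By hypothesis the same argument applies to $R$ as a $\D$-algebra, and gives
$R\simeq\Lc\D(F^b,-)$. Both equivalences are induced by the element
$(x_1,\dots,x_b)$. So $\Lc\D\ra\Lc\D'$ is fully faithful. It is also surjective on
objects.
\end{proof}

We will apply this twice, to extensions of a theory $\D$ by unary operations on
$W$. In both cases the free algebra on $G$ is built as follows. We declare certain
pairs $(g,w)$ \emph{reducible}, where $g$ is a new operation and $w$ is an element
of sort $W$. Put $G_0=G$. Obtain $G_{r+1}$ from $G_r$ by adjoining a generator
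$[g,w]$ of sort $W$ for every irreducible pair with $w$ in the free $\D$-algebra
on $G_r$, unless this generator is already present. Let $R$ be the free
$\D$-algebra on $\bigcup G_r$.

Because of the constant $0$, each of these free algebras is a retract of the next.
Since $w=w'$ fails in $\D$, the new generators are distinct from each other and
from all earlier elements. So it makes sense to ask whether an element has the
form $[g,w]$, and reducibility will be defined in these terms. For irreducible
pairs we put $gw=[g,w]$. For reducible pairs $gw$ will be given by a rule which is
a consequence of the identities of the extension.

Suppose that these operations on $R$ satisfy the identities of the extension. Then
$R$ is its free algebra on $G$. Indeed, a map from $G$ to any algebra extends
uniquely to a $\D$-homomorphism $\varphi$ with $\varphi[g,w]=g\varphi(w)$, and
the rules show that $\varphi$ commutes with the new operations.

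If $\D$ is pointed we also impose $g0=0$ for each new operation, and declare
$(g,0)$ reducible with value $0$. The extension is then pointed, and all the
identities below hold trivially at $w=0$.

\begin{proof}[Proof of lemma \ref{ELIM LEMMA}]
\emph{Step 1.} Let $\D'$ be obtained from $\D$ by adding operations
$\alpha,\beta,\gamma$ with the identities
$$\beta\alpha^k\gamma=m_k\qquad(k\geq0).$$
A pair is reducible if it has the form
$(\beta,[\alpha,\dots[\alpha,[\gamma,w]]\dots])$. If $\alpha$ occurs $k$ times,
its value is $m_kw$. The identities clearly hold, so
$\Lc\D\simeq\Lc\D'$ by (\ref{FREE EXT}). We also see that $w=w'$ fails in $\D'$.

Now eliminate the symbols $m_k$. Then $\D'$ is presented by finitely many
operations and identities, together with a recursively enumerable set
$\mathcal R$ of identities between words in $\alpha,\beta,\gamma$.

\emph{Step 2.} Let $N$ be the monoid with generators $\alpha,\beta,\gamma$ and
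relations $\mathcal R$. It acts on the sort $W$ of every $\D'$-algebra. Murskii's
theorem \cite{murskii} states that a finitely generated semigroup with a
recursively enumerable set of defining relations embeds in a finitely presented
semigroup. Choose such an embedding $N\ra P$, written $m\mapsto\hat m$.

Let $\D''$ be obtained from $\D'$ by adding an action of the semigroup $P$ on $W$,
operations $\bar g$ for $g\in\{1,\alpha,\beta,\gamma\}$, and operations $i,j,o$,
with the identities
\begin{equation}
\label{MUR}
j\bar g=\hat gj,\qquad oj\bar g=goj,\qquad oji=\id .
\end{equation}
Let $v$ be a nonempty word in $1,\alpha,\beta,\gamma$, and let $\bar v$ be the
corresponding word in the $\bar g$. The identities (\ref{MUR}) give
$$v=voji=oj\bar vi=o\hat vji .$$
So $\mathcal R$ follows from (\ref{MUR}) and the relations of $P$. Therefore
$\D''$ is finitely presented.

It remains to construct the free algebras. The reducible pairs are the left hand
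sides of the following rules, where $s,s'\in P$ and $m\in N$:
\begin{align*}
s[s',w]&=[ss',w], & j[\bar g,w]&=\hat g(jw),\\
o[j,[i,w]]&=w, & o[\hat m,[j,w]]&=m(o[j,w]).
\end{align*}
These rules follow from the identities of $\D''$. For the last one note that
$o\hat vj=oj\bar v=voj$. The rules define an action of $P$, and the first and
third identities of (\ref{MUR}) hold by definition.

By induction $jw$ has the form $[j,w_0]$ or $[\hat m,[j,w_0]]$. In the first case
$o\hat gjw=o[\hat g,[j,w_0]]=g(ojw)$. In the second case
$$o\hat gjw=o[\widehat{gm},[j,w_0]]=gm(o[j,w_0])=g(ojw).$$
Since $oj\bar gw=o\hat gjw$, the second identity holds as well. Lemma
\ref{FREE EXT} gives $\Lc\D'\simeq\Lc\D''$.
\end{proof}

\section{Necessity of the conditions}
\label{NECESSITY}

\begin{proof}[Proof of theorem \ref{MAIN 1}, {\rm(a)$\Rightarrow$(c)}]
Let $(\V,e)$ be a finite description of $\T$. By the remark opening \S\ref{TWO},
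$\T$ is the localization of $\V$ at the maps $e\times\id_{[n]}$.

We first show that $\T$ is recursive. Simplices of the nerve of $\V$ are named by
strings of tuples of terms. Build a simplicial set $K$ over this nerve, with the
same vertices, by induction on skeleta. A nondegenerate $k$-simplex, for
$k\geq1$, consists of a map from $\partial\Delta^k$ to the previous skeleton, a
name of a $k$-simplex of the nerve, and derivations showing that their boundaries
agree. Then $K$ is computable, and its map to the nerve is a trivial fibration.
The projections and the maps $e\times\id$ have computable lifts to $K$. Along each
lift of a map $e\times\id$ attach the nerve of the contractible groupoid with two
objects. Then fill inner horns freely. The result is a computable quasi-category
equivalent to $\T$.

Next, let $\Pi$ be the homotopy $2$-category of $\T$. The localization gives a
product preserving pseudofunctor $\lambda\colon\V\ra\Pi$. Let the $f_i$ be the
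images of the generators of $\V$. By induction on a term $t$, the constraints of
$\lambda$ give an isomorphism from the vertex defined by $t$ to $\lambda(t)$,
compatibly with substitution. Thus terms which are equal in $\V$ are joined by a
canonical class of paths. Take for the $r_j$ the canonical paths of the defining
identities of $\V$, and one path from $e(x)$ to $x$. The latter exists because $e$
is an invertible idempotent in the homotopy category of $\T$. Every canonical path
is then homotopic to a rewriting path.

Let $\Pi'$ be the theory enriched in groupoids whose operations are formal terms,
and whose $2$-cells are the homotopy classes of rewriting paths. Terms and
canonical paths form a subtheory equivalent to $\V$. So $\lambda$ factors, up to
equivalence, as
$$\V\overset{\lambda'}{\lra}\Pi'\overset{\psi}{\lra}\Pi .$$
The functor $\lambda'$ takes the maps $e\times\id$ to equivalences. By the
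universal property of localization there is $\sigma\colon\Pi\ra\Pi'$ with
$\sigma\lambda\simeq\lambda'$ and $\psi\sigma\simeq\id$. The first relation shows
that every term is isomorphic to an operation in the image of $\sigma$. The second
then shows that $\psi$ is essentially surjective and full on the groupoids of
operations. These are the two conditions of (\ref{DEF FIN}).
\end{proof}

\section{Semi-theories}
\label{SEMI}

\begin{proof}[Proof of theorem \ref{MAIN 2}]
Take $(\V,e)$ as in (\ref{ALL}). If $\T(0)=\emptyset$ then $\V(0)=\emptyset$, and
we discard the object $[0]$. Call a morphism $[n]\ra[m]$ of $\V$ \emph{simple} if
$m\leq\max(n,3)$ and each of its components is $x_i$, $e(x_i)$ or the constant. In
the pointed case we also call all zero morphisms simple. Let $\C\subset\V$ be a
subcategory which contains the simple morphisms and satisfies
\begin{equation}
\label{EXH}
\colim_n\C([n],[m])=\colim_n\V([n],[m])\qquad\text{for all }m .
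\end{equation}
The colimits are taken along the maps $[n+1]\ra[n]$ which forget the last
variable.

One may always take $\C=\V$. If $\V$ is countable, assign to the morphisms
$g\colon[k]\ra[m]$ distinct integers $n(g)>\max(k,m,3)$. Let $\C$ be generated by
the simple morphisms and the composites of $g$ with the projection
$[n(g)]\ra[k]$. A nonzero composite which starts at $[n]$ uses only generators
with $n(g)\leq n$, and each of them at most once. So $\C$ has finite sets of
morphisms.

First give $\C$ the projections of $\V$. Restriction sends homotopy $\V$-algebras
to homotopy $\C$-algebras. Both $\infty$-categories are monadic over spaces, and
both monads preserve sifted colimits. So restriction is an equivalence if the map
of monads is an equivalence on finite sets. For a homotopy $\C$-algebra $H$, the
space of maps from $\colim_n\C([n],-)$ to $H$ is
$\operatorname{holim}_nH[n]\simeq H[1]^{\mathbb N}$. By (\ref{EXH}) this says that
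restriction preserves the free algebra on $\mathbb N$. Nonempty finite sets are
retracts of $\mathbb N$. The free algebras on the empty set are both points or
both empty. Hence restriction is an equivalence.

Now replace the two projections of $[2]$ by $e(x_1)$ and $e(x_2)$. These are
distinct, since the two projections $F\times F\ra F$ are distinct. For any diagram
$H$ on $\C$, simple morphisms exhibit the old map $H[2]\ra H[1]^2$ as a retract of
$H[3]\ra H[1]^3$. So a homotopy algebra for the new projections is also one for
the old projections. The new condition at $[2]$ then says exactly that $H(e)$ is a
weak equivalence. Thus the new semi-theory describes $\Alg(\T)$.

Conversely, if a semi-theory is countable, then its free homotopy algebras on
finite sets are built by a countable small object argument. So the spaces $\T(n)$
have countable homotopy type.
\end{proof}

\section{Iterated loop spaces}
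\label{LOOP SEC}

\begin{proof}[Proof of corollary \ref{LOOPS}]
Let $G_k$ be the free simplicial group on the pointed simplicial set
$\bigvee_kS^{n-1}$. Let $\T^{op}$ be the full simplicial subcategory of simplicial
groups on the $G_k$. Then $\T(k)=\Map_*(S^{n-1},G_k)$, and $G_k$ is a loop group
of $\bigvee_kS^n$. By the theorem of Badzioch, Chung and Voronov \cite{bcv}, the
functor $\Omega^n$ identifies $\Alg(\T)$ with the $\infty$-category of pointed
$(n-1)$-connected spaces. The Kan complexes $\T(k)$ and their compositions are
computable. So the homotopy coherent nerve $S$ of $\T^{op}$ is computable, and
$\T$ is recursive.

To see that $\T$ is $1$-finite take for the $f_i$ the group operations. Take for
the $r_j$ the constant paths of the group axioms, a path from $xy$ to $yx$, and a
loop at the term $1$ in $\T(1)$ which generates $\pi_{n+1}S^n$. If $n=2$ add a
loop at $1$ in $\T(2)$ which represents the Whitehead product. Since
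$\pi_0\T(k)=\mathbb Z^k$, every component contains a term, and two terms in the
same component are joined by a rewriting path. By Hilton's theorem \cite{hilton},
substitution instances of the chosen loops generate
$\pi_1(\T(k),1)=\pi_{n+1}(\bigvee_kS^n)$. Rewriting inside the term $t\cdot1$ gives
all loops at any other term $t$.

A simplex of $S_{[1]/}$ over a given simplex of $S$ is a compatible family of maps
from cubes to simplicial groups $\T(k)$. The compatibility conditions are given by
restrictions and by homomorphisms. So pointwise multiplication makes $S_{[1]/}$,
and hence $F$, a computable group object over $S$. We use its unit as the base
section and its group operations as the $f_i$ in \S\ref{BASIS}. In the
construction of $\D$ we include the group laws of $F$ and $W$, and the identity
$\pr{w,w'}=\pr{w,0}+\pr{0,w'}$.

The resulting pointed variety $\V$ contains the group operations of $W\times F$.
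We claim that it is generated by these and finitely many unary operations. Take
$e$, the operations sending $(w,x)$ to $(\iota x,1)$ and to $(0,w\cdot x)$, and
the operations sending $(w,x)$ to $(gw,1)$. Here $g$ runs through $\pr{-,0}$,
$\pr{0,-}$ and the unary generators of $\D''$ on $W$. Represent elements of the
two sorts by pairs $(w,1)$ and $(0,x)$. The group operations and $e$ separate and
recombine such pairs, and every generator of $\D''$ is expressed through the
listed operations. This proves the claim.

A finitely presented theory is finitely presented on any finite set of generators.
So $\V$ is given by the group axioms, the identities $\omega_i(1)=1$ for the unary
generators, and finitely many identities $\phi_l=1$. Write the $\phi_l$ in
disjoint sets of variables and let $\phi$ be their product. Setting all the other
variables equal to $1$ shows that $\phi=1$ implies each $\phi_l=1$. The
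description is tight, and connected $\T$-algebras correspond to $n$-connected
spaces. This proves the first assertion.

The free algebra $\V(K)$ on a pointed simplicial set $K$ is also free in the
derived sense, since $K$ is cofibrant. Its set of components is the free algebra
on the pointed set $\pi_0K$. So if $K$ is connected then $\V(K)$ is connected, and
lies in $\Alg(\T)$. It is therefore the free $\T$-algebra on $K$, which is
$\Omega^n\Sigma^nK$.
\end{proof}

\end{document}
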